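\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\title[Meet Irreducible Ideals and Nest Representations]{Meet Irreducible Ideals and Nest Representations of Algebras Containing a Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper compares two classes of closed two-sided ideals in non-self-adjoint operator algebras. A proper ideal is \emph{meet irreducible} if it is not the intersection of two strictly larger ideals. It is \emph{n-primitive} if it is the kernel of a \emph{nest representation}, that is, of a non-zero bounded representation on a Hilbert space whose closed invariant subspaces are totally ordered. The second notion is due to Lamoureux \cite{L}. In a separable C*-algebra, both notions reduce to primitivity.

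Both classes are understood for strongly maximal triangular subalgebras of AF C*-algebras (strongly maximal TAF algebras). Donsig, Hopenwasser, Hudson, Lamoureux and Solel \cite{DHHLS} showed that the meet irreducible ideals are those determined by intervals in the orbits of the spectrum, and deduced that they are n-primitive. Hopenwasser, Peters and Power \cite{HPP} proved the converse in two special cases. Davidson, Katsoulis and Peters \cite{DKP} proved it for all strongly maximal TAF algebras, and showed that an ideal is meet irreducible exactly when the C*-envelope of the quotient is primitive. They asked whether the two classes differ in some operator algebra \cite[Question 1.1]{DKP}.

These results have two hypotheses: the algebra is approximately finite, and it is strongly maximal. We remove the first and determine what happens without the second. Our setting is an arbitrary closed algebra $A$ lying between a separable nuclear C*-algebra $B$ and a diagonal $D$ of $B$. In every such algebra, the meet irreducible ideals are precisely those determined by directed convex subsets of orbits (Theorem 1.1). If $A$ is semi-Dirichlet, in particular if it is strongly maximal, they coincide with the n-primitive ideals, and even with the kernels of nest representations on Banach spaces (Theorem 2.3). For unital strongly maximal algebras, the characterization by C*-envelopes also holds without the AF hypothesis (Theorem 3.2).

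One would like the two classes to coincide in all TAF algebras, or at least in the maximal ones. They do not. The CAR algebra contains a maximal TAF algebra in which neither class contains the other (Theorem 4.2), which answers the question in \cite{DKP} for both implications. The more surprising failure is that the kernel of a nest representation can be meet reducible. This happens in some triangular algebra between $D$ and $B$ if, and only if, $B$ is not of type I (Theorem 5.1).

When $B$ is of type I, we describe the n-primitive ideals of every $A$. We give no such description in general, and there is an obstruction to one. The meet irreducible ideals of a TAF algebra always form a $G_\delta$ subset of the space of ideals, but the n-primitive ideals need not form a Borel set (Theorem 6.2).

\section{Diagonals \& Coordinates}

Throughout, $B$ is a separable nuclear C*-algebra and $D$ is a diagonal of $B$ in the sense of Kumjian \cite{Ku}. Thus $D$ is a masa containing an approximate unit for $B$, it is the range of a faithful conditional expectation, its normalizers have dense span, and its pure states extend uniquely. Canonical masas in AF algebras are examples. So is $C_0(X)$ in $C_0(X)\rtimes\Gamma$, for a free action of a countable amenable group on a second countable space.

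By \cite{Ku}, $D=C_0(X)$ and there is an equivalence relation $G$ on $X$, with a second countable, locally compact, Hausdorff, \'etale topology, such that $B$ is the reduced convolution algebra of a line bundle over $G$. Elements of $B$ are continuous sections of this bundle. Put $r(x,y)=x$ and $s(x,y)=y$. A \emph{$G$-set} is a subset of $G$ on which $r$ and $s$ are injective. The open $G$-sets form a basis, and each of them is the graph $\{(\alpha(y),y)\}$ of a homeomorphism $\alpha$ between open subsets of $X$. The composition of two open subsets of $G$ is open. Closures of subsets of $G$ are taken in the topology of $G$. Call $b\in B$ \emph{elementary} if its closed support is a compact subset of an open $G$-set; the norm of such a $b$ is its supremum norm.

The equivalence classes of $G$ are called \emph{orbits}. Over each orbit $O$ we fix a multiplicative trivialization of the bundle. The numbers $b(x,y)$, for $x,y\in O$, then form the matrix of an operator $\lambda_O(b)$ on $\ell^2(O)$, with respect to the standard basis $(\delta_x)$. Each $\lambda_O$ is a $*$-representation, and $\|b\|=\sup_O\|\lambda_O(b)\|$. Since the bundle is locally trivial, we have the following fact.
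\begin{itemize}
\item[$(*)$] If $\alpha_1,\dots,\alpha_k$ come from open $G$-sets and take distinct values at $z$, then the norm of the submatrix of $b$ indexed by $\alpha_1(w),\dots,\alpha_k(w)$ is continuous in $w$ near $z$.
\end{itemize}

We use the spectral theorem for bimodules \cite{MS,MQS} (see also \cite[Section 4]{BEFPR}) in the following form. \emph{Closed $D$-bimodules in $B$ correspond bijectively to open subsets $\tau$ of $G$. The bimodule with support $\tau$ consists of all elements vanishing off $\tau$, and it is the closed span of the elementary elements with support in $\tau$.}

Let $A$ be a closed algebra with $D\subseteq A\subseteq B$. Its support $P$, the \emph{spectrum} of $A$, is an open, reflexive, transitive subrelation of $G$, and every such relation occurs. Write $x\le y$ for $(x,y)\in P$. The algebra is \emph{triangular} ($A\cap A^*=D$) when $\le$ is antisymmetric, and $A+A^*$ is dense in $B$ when $P\cup P^{-1}=G$. It is \emph{strongly maximal} when both hold.

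For points of $P$, write $(x,y)\sqsubseteq(x',y')$ if $x'\le x$ and $y\le y'$. The supports of the ideals of $A$ are the \emph{ideal sets}, namely the open subsets of $P$ which are closed upward for $\sqsubseteq$. Intersections and joins of two ideals correspond to intersections and unions of their supports. If $J$ has support $\sigma$, put $F_J=P\setminus\sigma$. This set is closed in $P$ and closed downward for $\sqsubseteq$, and $J=\{a\in A: a|_{F_J}=0\}$.

\begin{definitions}
A set $Z\subseteq X$ is \emph{decreasing} if $x\le y\in Z$ implies $x\in Z$. Let $I$ be a non-empty subset of an orbit. It is \emph{convex} if it contains $[x,y]=\{u:x\le u\le y\}$ whenever $x,y\in I$. It is \emph{directed} if any two of its points have both an upper and a lower bound in $I$. It is a \emph{chain} if any two of its points are comparable. For convex $I\subseteq O$, let $\pi_I(a)$ be the compression of $\lambda_O(a)$ to $\ell^2(I)$, and put
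\[
J_I=\{a\in A: a \text{ vanishes on } P\cap(I\times I)\}.
\]
\end{definitions}

In a strongly maximal TAF algebra, the convex sets are the intervals of \cite{DHHLS}, and $\pi_I$ is the representation constructed in \cite[Theorem 2.4]{DHHLS}.

\begin{lemma}
If $I$ is convex, then $\pi_I$ is a completely contractive representation of $A$ with kernel $J_I$, and $J_I$ has support $P\setminus\overline{P\cap(I\times I)}$. If $I$ is a convex chain, then $\pi_I(A)$ is weak* dense in a nest algebra.
\end{lemma}

\begin{proof}
Let $S$ be the smallest decreasing set containing $I$. By convexity, $S\setminus I$ is also decreasing. So $\ell^2(I)$ is the difference of two invariant subspaces for $\lambda_O(A)$, and $\pi_I$ is multiplicative. The kernel is clearly $J_I$, and its support is as stated because sections are continuous.

The weak* closure of $\pi_I(D)$ contains the projection onto each $\delta_x$. Hence the weak* closure of $\pi_I(A)$ consists of all operators with matrix supported on $P\cap(I\times I)$. When $I$ is a chain, this is the nest algebra determined by the initial segments of $I$.
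\end{proof}

\section{Directed Sets}

In a digraph algebra, the meet irreducible ideals are the ideals $J_{[x,y]}$. In general one needs increasing unions of the sets $[x,y]$. The proof of \cite[Theorem 2.3]{DHHLS} finds the required set by following a chain of matrix units through a presentation. We use an inverse system of compact sets instead, which needs neither matrix units nor a total order.

\begin{theorem}
Let $A$ be any closed algebra with $D\subseteq A\subseteq B$. An ideal of $A$ is meet irreducible if, and only if, it equals $J_I$ for a directed convex subset $I$ of some orbit.
\end{theorem}

\begin{proof}
Let $I$ be directed and convex, and let $\tau_1,\tau_2$ be ideal sets strictly containing the support of $J_I$. Each $\tau_i$ is open and meets the closure of $P\cap(I\times I)$, so it contains a point $\gamma_i$ of $P\cap(I\times I)$. By directedness, some $\gamma\in P\cap(I\times I)$ satisfies $\gamma_1,\gamma_2\sqsubseteq\gamma$. Then $\gamma$ lies in $\tau_1\cap\tau_2$ but not in the support of $J_I$. So $J_I$ is meet irreducible.

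Conversely, let $J$ be meet irreducible with support $\sigma$, and put $F=F_J$. For open $U\subseteq P$, let $\langle U\rangle=P\circ U\circ P$ be the ideal set generated by $U$. If $U$ and $V$ meet $F$, then $\sigma\cup\langle U\rangle$ and $\sigma\cup\langle V\rangle$ strictly contain $\sigma$. Therefore $\langle U\rangle\cap\langle V\rangle$ meets $F$.

Let $U_1,U_2,\dots$ list the members of a countable basis for $P$ which meet $F$. We choose open sets $V_n$ which meet $F$ and have compact closure contained in $P$, starting with any such $V_0$. Given $V_{n-1}$, pick a point $\gamma\in F\cap\langle V_{n-1}\rangle\cap\langle U_n\rangle$. There are open $G$-sets $S,S'\subseteq P$ such that $\gamma$ lies in the open set $W=S\circ V_{n-1}\circ S'$. Let $V_n$ be an open neighborhood of $\gamma$ with compact closure contained in $W\cap\langle U_n\rangle$.

In a factorization of $\eta\in W$, the factors from $S$ and $S'$ are determined continuously by $r(\eta)$ and $s(\eta)$. The middle factor therefore defines a continuous map $p_n\colon W\to V_{n-1}$, and $p_n(\eta)\sqsubseteq\eta$. Since $F$ is closed downward, $p_n$ maps the non-empty compact set $F\cap\overline{V_n}$ into $F\cap\overline{V_{n-1}}$.

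The inverse limit of these compact sets is non-empty. So there are points $(x_n,y_n)\in F\cap\langle U_n\rangle$ with
\[
(x_1,y_1)\sqsubseteq(x_2,y_2)\sqsubseteq\cdots .
\]
The increasing union $I=\bigcup_n[x_n,y_n]$ is convex and directed. Each point of $P\cap(I\times I)$ lies below some $(x_n,y_n)$, and so belongs to $F$. Each $U_n$ contains a point below $(x_n,y_n)$, and that point is in $P\cap(I\times I)$. Thus $P\cap(I\times I)$ is dense in $F$, and $J=J_I$.
\end{proof}

\begin{remark}
Every proper ideal $J$ is the intersection of the ideals $J_{[x,y]}$ with $(x,y)\in F_J$, and these are meet irreducible.
\end{remark}

\section{Nest Representations of Semi-Dirichlet Algebras}

We begin with a substitute for spectral subspaces which is available in any Banach space.

\begin{notation}
Let $\pi$ be a bounded representation of $A$ on a Banach space $E$. For $\xi\in E$ and $\phi\in E^*$, let $m_{\phi,\xi}$ be the complex measure on $X$ representing the functional $d\mapsto\phi(\pi(d)\xi)$. For a Borel set $Z\subseteq X$, let $E(Z)$ be the set of those $\xi$ in the closed span of $\pi(D)E$ for which every $m_{\phi,\xi}$ is concentrated on $Z$.
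\end{notation}

\begin{lemma}
Each $E(Z)$ is a closed subspace, and the following hold.
\begin{enumerate}
\item If $Z\cap Z'=\varnothing$, then $E(Z)\cap E(Z')=\{0\}$.
\item If $Z$ is decreasing, then $E(Z)$ is invariant for $\pi(A)$.
\item If $a\in A$ is elementary and $F=F_{\ker\pi}$, then $\pi(a)E\subseteq E(r(F\cap\supp a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Closedness follows from $\|m_{\phi,\xi}\|\le\|\pi\|\|\phi\|\|\xi\|$. If $\xi\in E(Z)\cap E(Z')$, then $\pi(D)\xi=0$. Applying an approximate unit of $D$ gives $\xi=0$, which proves (1).

Let $a$ be elementary, with support in the graph of $\alpha$, an open $G$-set contained in $P$. The range of $\pi(a)$ lies in $\pi(D)E$. Choose a continuous $h$, compactly supported in the domain of $\alpha$ and equal to $1$ on $s(\supp a)$. Then
\begin{equation}\tag{2.1}
da=a\,\bigl(h\cdot(d\circ\alpha)\bigr)\qquad(d\in D).
\end{equation}
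So $m_{\phi,\pi(a)\xi}$ is the image under $\alpha$ of $h\,m_{\phi\circ\pi(a),\xi}$. As $\alpha(y)\le y$, this proves (2).

Finally, suppose that $d$ vanishes on the compact set $r(F\cap\supp a)$. Then $da$ vanishes on $F$, so $\pi(d)\pi(a)=0$. This proves (3).
\end{proof}

A bounded representation of $D$ on a Hilbert space is similar to a $*$-representation. For representations of $A$ on Hilbert space we therefore assume that $\pi|_D$ is a $*$-representation, and we write $e$ for its spectral measure. Then $E(Z)$ is the range of $e(Z)$. For a nest representation $e(X)=1$, since the range and the kernel of $e(X)$ are both invariant. Put $e_x=e(\{x\})$. The next lemma is a version of the calculations in \cite[Section 3]{HPP}.

\begin{lemma}
There are operators $T_{xy}$, for $(x,y)\in P$, such that $\|T_{xy}\|\le\|\pi\|$ and
\[
e_x\pi(a)e_y=a(x,y)T_{xy}\qquad(a\in A),
\]
while $e_x\pi(A)e_y=0$ for $(x,y)\notin P$. If $a$ is elementary, then $\pi(a)e_y=\sum_xa(x,y)T_{xy}$ and $e_x\pi(a)=\sum_ya(x,y)T_{xy}$. Moreover $T_{xx}=e_x$, $T_{xu}T_{uy}=T_{xy}$ for $x\le u\le y$, and $T_{xy}=0$ on the support of $\ker\pi$.
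\end{lemma}

\begin{proof}
Let $a$ have compact support, and let $d,d'\in D$ have norm one, with $d(x)=d'(y)=1$. As the supports of $d$ and $d'$ shrink to $x$ and $y$, the element $dad'$ becomes elementary and its norm tends to $|a(x,y)|$ (read as $0$ off $G$). Since $e_x\pi(a)e_y=e_x\pi(dad')e_y$, we get $\|e_x\pi(a)e_y\|\le\|\pi\|\,|a(x,y)|$. By density this holds for all $a\in A$, and it defines $T_{xy}$.

For elementary $a$, (2.1) shows that $\pi(a)e_y$ is zero or has range in that of $e_{\alpha(y)}$. The same argument applies to $e_x\pi(a)$. This gives the two sums, each of which has at most one non-zero term. The remaining assertions follow by applying $\pi$ to elementary elements and their products.
\end{proof}

We call $A$ \emph{semi-Dirichlet} if $A^*A\subseteq\overline{A+A^*}$ in $B$. In coordinates this reads $P^{-1}\circ P\subseteq P\cup P^{-1}$; that is, \emph{any two points with a common lower bound are comparable}. Strongly maximal algebras are semi-Dirichlet. Compare also the tree algebras of \cite{KR}.

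\begin{theorem}
Let $A$ be semi-Dirichlet, and let $J$ be a proper ideal of $A$. The following are equivalent.
\begin{enumerate}
\item $J$ is meet irreducible.
\item $J=J_I$ for a convex chain $I$.
\item $J$ is the kernel of a completely contractive representation whose range is weak* dense in a nest algebra.
\item $J$ is n-primitive.
\item $J$ is the kernel of a bounded representation on a Banach space whose closed invariant subspaces are totally ordered.
\end{enumerate}
If instead $A^*$ is semi-Dirichlet, then (1)--(4) are equivalent.
\end{theorem}

\begin{proof}
In a semi-Dirichlet algebra every directed set is a chain, so Theorem 1.1 gives (1)$\Rightarrow$(2). Lemma 0.1 gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4)$\Rightarrow$(5) is clear.

Let $\pi$ be as in (5), and suppose that $J=\KK_1\cap\KK_2$. As in \cite[Theorem 2.6]{DKP}, we compare the ranges of the two ideals. Let $\tau_i$ be the support of $\KK_i$, and put $Z_i=r(\tau_i\cap F_J)$, a $\sigma$-compact set.

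The sets $Z_1$ and $Z_2$ are disjoint. Otherwise there are points $(x,y)\in\tau_1\cap F_J$ and $(x,z)\in\tau_2\cap F_J$. Then $y$ and $z$ are comparable, say $y\le z$. So $(x,z)$ lies in $\tau_1\cap\tau_2$, which is the support of $J$. This contradicts $(x,z)\in F_J$.

By Lemma 2.1(3), the closed span $L_i$ of $\pi(\KK_i)E$ lies in $E(Z_i)$. Hence $L_1\cap L_2=\{0\}$. Both subspaces are invariant, so one contains the other, and one of them is zero. The corresponding ideal $\KK_i$ equals $J$.

The last assertion follows by taking adjoints of ideals and of Hilbert space representations.
\end{proof}

\section{A Distance Formula and the C*-envelope}

In this section $B$ is unital, $A+A^*$ is dense in $B$, and $J$ is a proper ideal. Every subset of an orbit is now a chain. We first extend the distance formula \cite[Theorem 6.2]{DHHLS}, in the form that we need, to nuclear algebras.

\begin{proposition}
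For every $k$ and every $a\in M_k(A)$,
\[
\|a+M_k(J)\|=\sup\{\|\pi_{[x,y]}(a)\|:(x,y)\in F_J\}.
\]
\end{proposition}

\begin{proof}
Let $M$ be the supremum, and let $\sigma$ be the support of $J$. Each of these representations annihilates $J$, so $M\le\|a+M_k(J)\|$. For the reverse inequality we may assume that $a$ has compact support. Fix $\epsilon>0$.

Since $B$ is nuclear, $G$ is amenable \cite{T}. So there are non-negative functions $f\in C_c(G)$ with $\sum_wf(x,w)^2\le1$ for all $x$, such that $h(x,y)=\sum_wf(x,w)f(y,w)$ is arbitrarily close to $1$ on any given compact set \cite[Section 5.6]{BO}. Choose $f$ so that the pointwise product $h\cdot a$ satisfies $\|h\cdot a-a\|<\epsilon$. For $z\in X$, let $S_z$ be the finite set $\{x:(x,z)\in\supp f\}$.

The set $\sigma\cap(S_z\times S_z)$ is a staircase pattern. By Arveson's distance formula for such patterns (see \cite[Section 6]{DHHLS}), the distance from the block matrix $a|_{S_z\times S_z}$ to the matrices supported on this pattern is the largest norm of a rectangular submatrix $a|_{R\times R'}$ with $R\times R'$ disjoint from $\sigma$. Let $x$ be a least element of $R$ and $y$ a greatest element of $R'$. If $x\not\le y$, the submatrix is zero. Otherwise $(x,y)\in F_J$, and all the non-zero rows and columns of the submatrix are indexed by $[x,y]$. In either case its norm is at most $M$.

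So there is $c_z\in M_k(J)$, compactly supported in $\sigma$, such that $(a-c_z)|_{S_z\times S_z}$ has norm at most $M$. Choose open $G$-sets about the points $(x,z)$, $x\in S_z$. For $w$ near $z$ they contain all the points $(x',w)$, $x'\in S_w$, because $\supp f$ is compact. By $(*)$, the norm of $(a-c_z)|_{S_w\times S_w}$ is at most $M+\epsilon$ for all $w$ in a neighborhood of $z$.

Cover $X$ by the neighborhoods of finitely many points $z_j$, and let $(\psi_j)$ be a subordinate partition of unity. Put
\[
h_j(x,y)=\sum_w\psi_j(w)f(x,w)f(y,w),\qquad c=\sum_jh_j\cdot c_{z_j}\in M_k(J).
\]
On an orbit $O$, let $f_w$ be the diagonal operator $f(\cdot,w)$, which is supported on $S_w$. Then
\[
\lambda_O(h\cdot a-c)=\sum_{w\in O}\sum_j\psi_j(w)\,f_w\lambda_O(a-c_{z_j})f_w,
\qquad \sum_{w,j}\psi_j(w)f_w^2\le1 .
\]
Hence $\|h\cdot a-c\|\le M+\epsilon$, and $\|a-c\|\le M+2\epsilon$.
\end{proof}

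A unital completely contractive representation is \emph{maximal} if it is a direct summand of every unital completely contractive representation which dilates it. Direct sums of maximal representations are maximal, and the range of a completely isometric maximal representation generates the C*-envelope \cite{DM,A}. For strongly maximal TAF algebras, the next theorem is \cite[Theorems 2.3 and 2.4]{DKP}, proved there by means of a Bratteli diagram for the envelope.

\begin{theorem}
The ideal $J$ is meet irreducible if, and only if, $C^*_{\mathrm{env}}(A/J)$ is primitive. In that case there is a convex chain $I$ such that $\pi_I$ induces a complete isometry of $A/J$ and $\pi_I(A)$ generates $C^*_{\mathrm{env}}(A/J)$.
\end{theorem}

\begin{proof}
Call a convex set $I$ \emph{admissible} if $P\cap(I\times I)\subseteq F_J$. Each admissible set is contained in a maximal one. We claim that $\pi_I$ is a maximal representation of $A/J$ when $I$ is maximal admissible.

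Let $\pi$ be a unital completely contractive dilation of $\pi_I$ which annihilates $J$, and let $T_{xy}$ be the contractions given by Lemma 2.2. For $y\in I$, the vector state of $\delta_y$ is a character of $D$, so $e_y\delta_y=\delta_y$. If $x\le y$ are in $I$, then $\langle T_{xy}\delta_y,\delta_x\rangle=1$. Hence $T_{xy}\delta_y=\delta_x$ and $T_{xy}^*\delta_x=\delta_y$.

Suppose that $x\le y$, with $y\in I$ and $x\notin I$. The set $I\cup[x,y]$ is convex, has $x$ as a least element, and is not admissible. So $(x,y')\notin F_J$ for some $y'\in I$ with $y\le y'$. Therefore
\[
T_{xy}\delta_y=T_{xy}T_{yy'}\delta_{y'}=T_{xy'}\delta_{y'}=0 .
\]
Symmetrically, $T_{xy}^*\delta_x=0$ when $x\in I$ and $y\notin I$. By Lemma 2.2, $\ell^2(I)$ reduces $\pi(a)$ for every elementary $a$. This proves the claim.

By Proposition 3.1, the direct sum of the $\pi_I$ over all maximal admissible $I$ is completely isometric on $A/J$. So it generates the envelope. Suppose that $J=\KK_1\cap\KK_2$ with both ideals strictly larger than $J$. Since $I$ is directed, the supports of $\KK_1$ and $\KK_2$ cannot both meet $P\cap(I\times I)$; thus each $\pi_I$ annihilates one of the two ideals. The ideals of the envelope generated by $\KK_1/J$ and $\KK_2/J$ are then non-zero and have product zero. So the envelope is not primitive.

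Now let $J$ be meet irreducible. Then $J=J_I$ for an admissible $I$, and we may enlarge $I$ to be maximal. Let $(x,y)\in F_J$, and let $Q\subseteq[x,y]$ be finite. Choose $(x_n,y_n)\in P\cap(I\times I)$ converging to $(x,y)$. For $u\in Q$, choose $u_n$ with $(u_n,y_n)\to(u,y)$ in $G$. Then $(x_n,u_n)\to(x,u)$. Since $P$ is open, $x_n\le u_n\le y_n$ for large $n$, so $u_n\in I$. By $(*)$, $\|a|_{Q\times Q}\|\le\|\pi_I(a)\|$ for all $a\in M_k(A)$. Proposition 3.1 now shows that $\pi_I$ is completely isometric on $A/J$. So $\pi_I(A)$ generates the envelope, which acts irreducibly by Lemma 0.1.
\end{proof}

\section{A Maximal TAF Algebra}

It is easy to find a meet irreducible ideal which is not n-primitive. Take the digraph algebra in $M_4$ of the order $x<u<y$, $x<v<y$, with $u$ and $v$ incomparable. Its zero ideal is meet irreducible, but $E(\{x,u\})$ and $E(\{x,v\})$ are incomparable in any faithful representation. In this section we show that both implications fail in a single algebra, and that this algebra can be maximal triangular.

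\begin{notation}
Let $\Omega=\{0,1\}^{\mathbb N}$, with addition modulo $2$ and Haar measure. Let $\Lambda$ be the subgroup of finitely supported sequences, and let $\one=(1,1,\dots)$. Write $\omega<\omega'$ if $\omega-\omega'$ is a non-zero element of $\Lambda$ and $\omega$ has a $0$ at the last coordinate where the two differ. The subalgebra $\mathcal S$ of $C(\Omega)\rtimes\Lambda$ with spectrum $\le$ is the standard limit algebra.
\end{notation}

A free action of a countable locally finite group on a Cantor set has an AF crossed product, in which the continuous functions form a canonical masa. This applies to $C(\Omega)\rtimes\Delta$ for every countable subgroup $\Delta$ of $\Omega$. Write $u_t$ for the canonical unitaries, and $\rho$ for the representation on $L^2(\Omega)$ by multiplications and translations. No non-zero element $fu_t$ lies in the kernel of $\rho$, so $\rho$ is faithful by the spectral theorem. The following fact goes back to Orr and Peters \cite[Example I.3]{OP}.

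\begin{lemma}
The algebra $\rho(\mathcal S)$ is weak* dense in $\mathcal B(L^2(\Omega))$.
\end{lemma}

\begin{proof}
Let $\iota_k$ be the $k$th unit sequence, and let $q_k$ be the characteristic function of $\{\omega:\omega_k=0\}$. For $t\in\Lambda$ and large $k$, we have $q_ku_{\iota_k}u_t\in\mathcal S$. Now $\rho(q_k)\to\frac12$ weakly and $\rho(u_{\iota_k})\to1$ strongly. So the weak* closure contains $\rho(u_t)$, and hence $\rho(C(\Omega)\rtimes\Lambda)$. This C*-algebra is irreducible, because $\Lambda$ acts ergodically.
\end{proof}

Let $\tilde\Lambda=\Lambda\cup(\Lambda+\one)$ and $C=C(\Omega)\rtimes\tilde\Lambda$. The automorphism $\omega\mapsto(\omega_1,\omega_1+\omega_2,\omega_2+\omega_3,\dots)$ of $\Omega$ carries $\tilde\Lambda$ onto $\Lambda$. Thus $C$, $M_2(C)$ and $M_4(C)$ are all copies of the CAR algebra with its usual diagonal.

For $N\ge2$, let $A_N\subseteq M_N(C)$ consist of the upper triangular matrices whose diagonal entries lie in $\mathcal S$. This is a TAF algebra which generates $M_N(C)$. Here $X=\Omega\times\{1,\dots,N\}$, and $(\omega,i)\le(\omega',j)$ means that either $i=j$ and $\omega\le\omega'$, or $i<j$ and $\omega-\omega'\in\tilde\Lambda$.

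\begin{theorem}
The algebra $A_N$ is maximal among the closed triangular subalgebras of $M_N(C)$.
\begin{enumerate}
\item The zero ideal of $A_N$ is n-primitive but not meet irreducible.
\item If $N\ge3$, then $A_N$ has a meet irreducible ideal which is not the kernel of any nest representation, even on a Banach space.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $P'$ is an open partial order in $G$ which strictly contains the spectrum $P$ of $A_N$. A point of $P'\setminus P$ cannot lie in $P^{-1}$. So it has the form $((\eta,i),(\eta+t+\one,i))$ with $t\in\Lambda$. We suppress $i$ and write $\le'$ for $P'$. Since $P'$ is open, there is an $m$ such that $t$ is supported on the first $m$ coordinates and $\zeta\le'\zeta+t+\one$ whenever $\zeta$ agrees with $\eta$ on those coordinates.

Let $\omega$ be a sequence which is not eventually constant, and pick $k>m$ with $\omega_k=0$. Let $\zeta$ agree with $\eta$ on the first $m$ coordinates, have $\zeta_k=1$, and agree with $\omega$ elsewhere. Then
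\[
\omega<\zeta\le'\zeta+t+\one<\omega+\one .
\]
The same argument applied to $\omega+\one$ gives $\omega+\one\le'\omega$. This contradicts antisymmetry, so $A_N$ is maximal.

(1) Applying $\rho$ entrywise gives a faithful representation $\rho_N$ of $A_N$. By Lemma 4.1, its range is weak* dense in the nest algebra of all block upper triangular operators on $L^2(\Omega)^N$. On the other hand, for $j=0,1$ the sets
\[
\{((\omega,1),(\omega',N)):\omega-\omega'\in\Lambda+j\one\}
\]
are disjoint non-empty ideal sets. So the corresponding ideals $\KK_0$ and $\KK_1$ are non-zero, and $\KK_0\cap\KK_1=\{0\}$.

(2) Let $x=(\one,1)$, $y=(0,3)$ and $I=[x,y]$. Since $\one$ is greatest and $0$ is least in its $\Lambda$-coset,
\[
I=\{x\}\cup(\tilde\Lambda\times\{2\})\cup\{y\}.
\]
The ideal $J_I$ is meet irreducible by Theorem 1.1. Let $\pi$ be a bounded representation with kernel $J_I$. For $j=0,1$, let $a_j$ be the matrix whose only non-zero entry is $u_{j\one}$, in position $(2,3)$. The support of $a_j$ is open and meets $P\cap(I\times I)$ only at $((j\one,2),y)$, so the same is true of its intersection with $F_{J_I}$. Hence $\pi(a_j)\ne0$, and Lemma 2.1(3) gives $E(\{(j\one,2)\})\ne\{0\}$.

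The set $Z_j=(\Omega\times\{1\})\cup((\Lambda+j\one)\times\{2\})$ is decreasing, and $(j\one,2)\in Z_j\setminus Z_{1-j}$. By Lemma 2.1, $E(Z_0)$ and $E(Z_1)$ are incomparable invariant subspaces.
\end{proof}

\section{Type I Algebras}

The first example in Theorem 4.2 depends on an ergodic measure without atoms. We now show that it occurs inside every $B$ for which such measures exist. The equivalence of (1) and (2) below is a known form of Glimm's theorem \cite{G}, and the construction of the Cantor set in the proof is his. The analysis of atomic representations follows \cite[Section 3]{HPP}, where strongly maximal TAF algebras are treated.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item $B$ is of type I.
\item Every orbit is discrete in the relative topology from $X$.
\item For every closed algebra $A$ with $D\subseteq A\subseteq B$, the n-primitive ideals are exactly the ideals $J_I$ with $I$ a convex chain.
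\item For every closed triangular algebra $A$ with $D\subseteq A\subseteq B$, each n-primitive ideal is meet irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and let $\pi$ be a nest representation of $A$ on $\HH$. If a Borel set $Z$ is a union of orbits, then $Z$ and its complement are decreasing, so $e(Z)$ is $0$ or $1$. Apply this to the saturations of the members of a countable basis for $X$. It follows that $e$ is concentrated on a set of points which all have the same orbit closure. A point which is isolated in its orbit is isolated in the closure of that orbit, so these points lie in one orbit $O$. Thus $\sum_{x\in O}e_x=1$.

Put $I=\{x:e_x\ne0\}$. For $x,y\in I$, the invariant subspaces generated by $e_x\HH$ and $e_y\HH$ are comparable. By Lemma 2.2, either $x\le y$ and $T_{xy}\ne0$, or $y\le x$ and $T_{yx}\ne0$. If both $x\le y$ and $y\le x$, then $T_{xy}T_{yx}=e_x$, so both operators are non-zero. Hence $I$ is a chain, and $T_{xy}\ne0$ whenever $x\le y$ in $I$. The identity $T_{xy}=T_{xu}T_{uy}$ shows that $I$ is convex. Finally, $\pi(a)=0$ exactly when every $a(x,y)T_{xy}$ is zero, so $\ker\pi=J_I$. With Lemma 0.1, this proves (3). Theorem 1.1 gives (3)$\Rightarrow$(4).

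Apply the same argument to an irreducible representation of $B$, and take $x\in I$. Since $e_x\pi(B)e_x=\mathbb Ce_x$, the projection $e_x$ has rank one. Since $x$ is isolated in $O$, it belongs to $\pi(D)$. So every irreducible representation of $B$ contains the compact operators in its range, and (1) holds.

It remains to show that (1) and (4) fail if some point $x_0$ is not isolated in its orbit. Fix a metric on $X$, and put $U_0=X$. Given an open set $U_{n-1}$ containing $x_0$, choose a point $x'\ne x_0$ of $U_{n-1}$ in the orbit of $x_0$. Choose an open $G$-set about $(x',x_0)$ which carries a continuous unit section $v_n$, and let $\alpha_n$ be its homeomorphism. For a word $a\in\{0,1\}^n$, write $\alpha^a=\alpha_1^{a_1}\circ\dots\circ\alpha_n^{a_n}$. Now choose an open neighborhood $U_n$ of $x_0$, with compact closure in the domain of $\alpha_n$, such that
\begin{itemize}
\item $\overline{U_n}$ and $\alpha_n(\overline{U_n})$ are disjoint subsets of $U_{n-1}$, and
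\item each set $O_a=\alpha^a(U_n)$, for $a\in\{0,1\}^n$, has diameter less than $1/n$.
\end{itemize}
Then $O_{a0}$ and $O_{a1}$ have disjoint compact closures contained in $O_a$. So $K=\bigcap_n\bigcup_{|a|=n}O_a$ is a copy of $\{0,1\}^{\mathbb N}$.

For words $a,b$ of equal length, let $W_{ab}$ be the graph of $\alpha^a\circ(\alpha^b)^{-1}$ on $O_b$. Its restriction to $O_{bw}$ is $W_{aw,bw}$, and two of these open $G$-sets meet only when one is such a restriction of the other. They compose as the standard matrix units $m_{ab}$ of the CAR algebra multiply. Hence the diagonal and the $W_{ab}$ form an open subrelation $G'$ of $G$. The set $K$ is $G'$-invariant, and $G'|_K$ is the tail equivalence relation.

Put $v^a=v_1^{a_1}\cdots v_n^{a_n}$. The sections $v^a(v^b)^*$ over the sets $W_{ab}$ agree on overlaps, and they trivialize the bundle multiplicatively over $G'$. So $C^*_r(G')\subseteq B$, and restriction to $K$ is a $*$-homomorphism $q$ of $C^*_r(G')$ onto the CAR algebra. In particular, $B$ is not of type I.

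Identify the CAR algebra with $M_2(C)$ as in Section 4. Let $P$ be the union of the diagonal and of those $W_{ab}$ for which $m_{ab}\in A_2$. By the preceding description of intersections and compositions, $P$ is an open partial order. Let $A$ be the triangular algebra with spectrum $P$. Then $q(A)\subseteq A_2$, and $q(A)$ contains every matrix unit of $A_2$, so it is dense in $A_2$. Thus $\rho_2\circ q$ is a nest representation of $A$. Its kernel $A\cap\ker q$ is the intersection of the two strictly larger ideals $A\cap q^{-1}(\KK_0)$ and $A\cap q^{-1}(\KK_1)$. So (4) fails.
\end{proof}

\section{The Set of n-primitive Ideals}

An ideal of a TAF algebra is determined by the matrix units in it. We regard the ideals as a subspace of the Cantor space of all sets of matrix units. A proper ideal $J$ is meet irreducible exactly when, for all matrix units $v,w\notin J$, some matrix unit outside $J$ lies both in the ideal generated by $v$ and in the ideal generated by $w$. For fixed $v$ and $w$ this is an open condition on $J$. So the meet irreducible ideals form a $G_\delta$ set. We construct an algebra in which n-primitivity admits no description of this kind.

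\begin{notation}
For $i\ge1$, let $\Gamma_i$ be the set of sequences of length $i$ from $\{0,\dots,2^i-1\}$, made into a vector space over $\mathbb F_2$ by adding binary digits. Put $Y=\prod_i\Gamma_i$ and $\Gamma=\bigoplus_i\Gamma_i$. Fix a total order on each $\Gamma_i$, and let $\prec$ be the strict order on each coset of $\Gamma$ in $Y$ obtained by comparing last differing coordinates.

The space $\Omega/\Lambda$ has infinite dimension. So we can choose a linear map $\theta\colon\Gamma\to\Omega$ and elements $g_n\in\Omega$ such that the cosets $\Lambda+\theta(\gamma)+g_n$, for $\gamma\in\Gamma$ and $n\ge1$, are all distinct. Let $\Delta$ be the group generated by $\Lambda$, $\theta(\Gamma)$ and the $g_n$. The groups
\[
H=\Gamma\times\Delta,\qquad H_1=\Gamma\times\Lambda,\qquad H_2=\{(\gamma,t+\theta(\gamma)):\gamma\in\Gamma,\ t\in\Lambda\}
\]
act freely on $Y\times\Omega$ by translation. Let $R$, $R_1$, $R_2$ be the corresponding crossed products. Let $\mathcal T_j\subseteq R_j$ be the triangular algebra whose spectrum consists of the pairs $((y,\omega),(y',\omega'))$ in a common $H_j$-orbit such that either $y\prec y'$, or $y=y'$ and $\omega\le\omega'$. For the rest of the paper, $A$ is the TAF algebra
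\[
A=\begin{pmatrix}\mathcal T_1&R\\0&\mathcal T_2\end{pmatrix}\subseteq M_2(R),
\qquad X=Y\times\Omega\times\{1,2\}.
\]
\end{notation}

Let $\mathbf K=(K_n)$ be a sequence of non-empty closed subsets of $Y$. Let $F(\mathbf K)$ consist of all points of $P$ in the two diagonal blocks, together with the points $((y,\omega,1),(y',\omega',2))$ of $P$ such that
\[
\omega-\omega'\in\Lambda+\theta(\gamma)+g_n\quad\text{and}\quad y'+\gamma\in K_n
\qquad\text{for some }\gamma\text{ and }n .
\]
This condition is closed on the graph of each element of $H$. It is unchanged if the first point is moved by $H_1$. It is also unchanged if the second point is moved by $H_2$, since the same element of $\Gamma$ is then added to $y'$ and to $\gamma$. So $P\setminus F(\mathbf K)$ is an ideal set. Denote its ideal by $J(\mathbf K)$.

\begin{lemma}
\begin{enumerate}
\item If $J(\mathbf K)$ is n-primitive, then some coset of $\Gamma$ meets every $K_n$.
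\item If some coset of $\Gamma$ meets every $K_n$ in a dense subset of $K_n$, then $J(\mathbf K)$ is n-primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi$ be a nest representation with kernel $J(\mathbf K)$. Put $X_1=Y\times\Omega\times\{1\}$ and $Z_n=(K_n+\Gamma)\times\Omega\times\{1\}$. The matrix with $u_{(0,g_n)}$ in the corner and zeros elsewhere is not in $J(\mathbf K)$. Applying Lemma 2.1(3) to it gives $e(Z_n)\ne0$. Both $Z_n$ and $X_1\setminus Z_n$ are decreasing, so $e(X_1\setminus Z_n)=0$. Hence $e(\bigcap_nZ_n)=e(X_1)\ne0$, and $\bigcap_n(K_n+\Gamma)$ is non-empty.

(2) Let $O$ be such a coset. Let $\kappa$ be the representation of $R$ on $\ell^2(O)\otimes L^2(\Omega)$ by multiplications and translations. It is faithful, since $O$ is dense in $Y$. Let $Q_y$ be the projection onto $\delta_y\otimes L^2(\Omega)$.

Each character $\chi$ of $\Delta/\Lambda$ takes the values $\pm1$, and gives an automorphism $\beta_\chi$ of $R$ which multiplies $fu_{(\gamma,t)}$ by $\chi(t)$. For $n\ge1$ and $z\in O$, define
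\[
V_\chi=\sum_{y\in O}\chi(\theta(z+y)+g_n)\,Q_y,\qquad
\Phi_{n,z}(c)=\int\kappa(\beta_\chi(c))\,V_\chi\,d\chi\quad(c\in R).
\]
The automorphisms $\beta_\chi$ fix $R_1$. For $c\in R_2$ we have $\kappa(\beta_\chi(c))V_\chi=V_\chi\kappa(c)$, as one checks on functions and on the unitaries $u_h$, $h\in H_2$. So $\Phi_{n,z}$ is a contraction satisfying
\[
\Phi_{n,z}(c_1cc_2)=\kappa(c_1)\Phi_{n,z}(c)\kappa(c_2)\qquad(c_j\in R_j).
\]
Choose summable weights $w_{n,z}>0$, indexed by $n\ge1$ and $z\in O\cap K_n$, and put $\Phi=\sum w_{n,z}\Phi_{n,z}$. Then
\[
\pi\begin{pmatrix}a_1&c\\0&a_2\end{pmatrix}=\begin{pmatrix}\kappa(a_1)&\Phi(c)\\0&\kappa(a_2)\end{pmatrix}
\]
is a bounded representation of $A$.

Let $h\in H$ have second component $t$. If $t\in\Lambda+\theta(\gamma)+g_n$, orthogonality of characters gives
\begin{equation}\tag{6.1}
\Phi(fu_h)=\kappa(fu_h)\sum_{z\in O\cap K_n}w_{n,z}Q_{z+\gamma}.
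\end{equation}
If $t$ lies in none of these cosets, then $\Phi(fu_h)=0$. Since $O\cap K_n$ is dense in $K_n$, it follows that $\Phi(fu_h)=0$ exactly when $fu_h$, placed in the corner, vanishes on $F(\mathbf K)$. The ideal $\ker\pi$ lies in the corner, and it is the closed span of the elements $fu_h$ in it. Therefore $\ker\pi=J(\mathbf K)$.

An invariant subspace for $\pi$ has the form $L_1\oplus L_2$, with $L_j$ invariant for $\kappa(\mathcal T_j)$. The weak* closure of $\kappa(\mathcal T_j)$ contains each $Q_y$, and by Lemma 4.1 it contains $1\otimes\mathcal B(L^2(\Omega))$. So $L_j=\ell^2(S_j)\otimes L^2(\Omega)$ for some $S_j\subseteq O$. By the definition of $\mathcal T_j$, the set $S_j$ is an initial segment for $\prec$.

Suppose that $y'\in S_2$ and $y\in O$. Take $z\in O\cap K_1$ and $h=(y+y',\theta(z+y')+g_1)$. By (6.1), $\Phi(u_h)$ maps the range of $Q_{y'}$ onto the range of $Q_y$. Thus $S_1=O$ whenever $S_2\ne\varnothing$. So the invariant subspaces are totally ordered.
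\end{proof}

A \emph{tree} is a set of finite sequences of non-negative integers which is closed under taking initial segments. It is \emph{ill-founded} if it has an infinite branch. In the compact metrizable space of all trees, the ill-founded trees form a complete analytic set, and in particular a non-Borel set \cite[Section 27.A]{Ke}.

\begin{theorem}
There is a continuous map $T\mapsto J_T$ from trees to ideals of the TAF algebra $A$ such that $J_T$ is n-primitive if, and only if, $T$ is ill-founded. Consequently, the n-primitive ideals of $A$ do not form a Borel set.
\end{theorem}

\begin{proof}
Replace $T$ by its union with a fixed well-founded tree having nodes of every length. This operation is continuous and does not affect ill-foundedness. For $y\in Y$ and $i\ge n$, let $y_i|n$ be the first $n$ terms of the sequence $y_i$. For $n\ge1$, define
\begin{align*}
K_{3n-2}&=\{y: y_i|n=y_{i+1}|n\text{ for all even }i\ge n\},\\
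K_{3n-1}&=\{y: y_i|n=y_{i+1}|n\text{ for all odd }i\ge n\},\\
K_{3n}&=\{y: y_i|n\in T\text{ for all }i\ge n\text{ such that }T\text{ meets }\{0,\dots,2^i-1\}^n\},
\end{align*}
and put $J_T=J(\mathbf K)$.

Each $K_m$ is a product of non-empty sets, taken over a partition of the coordinates into blocks of size one or two. So a coset of $\Gamma$ meets $K_m$ exactly when its points satisfy all but finitely many of the conditions defining $K_m$, and it then meets $K_m$ densely. By Lemma 6.1, $J_T$ is n-primitive if, and only if, there is a $y\in Y$ such that, for every $n$, the sequence $(y_i|n)_i$ is eventually constant with value in $T$.

The pointwise limit of such a sequence $(y_i)$ is a branch of $T$. Conversely, a branch $b$ gives such a point, with $y_i(k)=\min\{b(k),2^i-1\}$. So $J_T$ is n-primitive exactly when $T$ is ill-founded.

Finally, the graph of a matrix unit is compact and open. Whether it misses $F(\mathbf K)$ depends only on whether finitely many cylinder sets in $Y$ meet finitely many of the $K_m$. This in turn depends on finitely many nodes of $T$. Hence $T\mapsto J_T$ is continuous.
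\end{proof}

\end{document}
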